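\documentclass[11pt]{article}
\usepackage[left=1.25in,top=1in,right=1.25in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CI}{\mathrel{\perp\mkern-10mu\perp}}
\algtext*{EndFor}

\title{A Direct Proof of Validity for the Holdout Grid Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the holdout grid test (HGT) of \citet{tansey} returns super-uniform $p$-values. The proof consists of one substitution and one count. It needs no auxiliary variables or null hypotheses, and it does not invoke the validity of the conditional randomization test. The original theorem leaves the grid unspecified, and we show that, read literally, it is false: with a fixed grid the Type I error can be arbitrarily close to one. Our proof covers every grid rule that is symmetric in the points it tabulates. A converse shows that this hypothesis cannot be weakened. If the observed feature is first rounded to the grid, as the original argument suggests, the same proof covers every grid.
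\end{abstract}

\section{Introduction}
\label{sec:intro}

A scientist who has fit a predictive model often wants to know which features matter. For a feature $X_j$ and a response $Y$, the question can be posed as a test of
\[
H_0\colon X_j \CI Y \mid X_{-j},
\]
where $X_{-j}$ collects the remaining features. The holdout randomization test (HRT) of \citet{tansey} fits the model once and asks whether its test error grows when $X_j$ is redrawn from its distribution given $X_{-j}$. Every redraw requires new predictions. The holdout grid test (HGT) avoids this cost by tabulating the loss of each test sample at finitely many values of $X_j$ and redrawing from the table.

Throughout, the samples are i.i.d.\ and the conditional distribution is known. Let $x_1,\dots,x_n\in\mathbb{R}$ be the values of feature $j$ in the test set. Let $f_i$ be the density of $X_j$ given the other features of test sample $i$, with respect to a reference measure $\mu$ such as Lebesgue or counting measure. Let $\ell_i(z)$ be the loss of the fitted model on that sample when feature $j$ is set to $z$. Algorithm~\ref{alg:hgt} states the HGT in this notation.

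\begin{algorithm}[h]
\caption{Holdout grid test \citep{tansey}}
\label{alg:hgt}
\begin{algorithmic}[1]
\State Fit the model to the training data and set $t_0\gets\frac1n\sum_i\ell_i(x_i)$.
\For{$i\gets1,\dots,n$}
\State Choose $S$ grid points. Together with $x_i$ they form the \emph{table} $A_i$.\label{line:grid}
\State Store $f_i(a)$ and $\ell_i(a)$ for each $a\in A_i$.
\EndFor
\For{$k\gets1,\dots,K$}
\State Independently for each $i$, draw $x_i^{(k)}\in A_i$ with probability proportional to $f_i$.
\State Set $t_k\gets\frac1n\sum_i\ell_i(x_i^{(k)})$.
\EndFor
\State \textbf{return} $\hat p=\#\{0\le l\le K: t_l\le t_0\}/(K+1)$.
\end{algorithmic}
\end{algorithm}

The main theorem of \citet[Theorem 1]{tansey} asserts that $\hat p$ is super-uniform under $H_0$, that is, $\Prob(\hat p\le\alpha)\le\alpha$ for all $\alpha\in[0,1]$. Their algorithm asks only that the grid in line~\ref{line:grid} approximate the conditional distribution. That is not enough, and the assertion cannot be proved for arbitrary grids. We prove it for every grid rule for which it holds, in the sense made precise by Theorem~\ref{thm:converse}.

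The rest of the paper answers four questions:
\begin{itemize}
\item What must the grid satisfy, and why is the test then valid? (Sections~\ref{sec:symmetric} and~\ref{sec:proof})
\item Could a weaker condition suffice? (Section~\ref{sec:sharp} and Appendix~\ref{app:converse})
\item Which practical grids qualify, and how can an arbitrary grid be used? (Section~\ref{sec:valid})
\item How badly can the test fail otherwise? (Section~\ref{sec:invalid})
\end{itemize}
A reader who wants only the proof of validity needs Sections~\ref{sec:symmetric} and~\ref{sec:proof}.

\section{Connections to existing work}
\label{sec:related}

\paragraph{The original argument.}
The only earlier argument we know for the HGT is that of \citet{tansey}. It introduces a coarsened variable $W_i$ for each sample, a null hypothesis for each $W_i$, and the intersection of these hypotheses. It then transfers $H_0$ to the intersection and appeals to the validity of the conditional randomization test (CRT) of \citet{candes}. This requires the observed $W_i$ to have the distribution from which the null draws are made. The requirement is not checked, and it can fail, because the algorithm keeps the unrounded value $x_i$ in its table. We work with $x_i$ itself and compute its distribution given the table. Of the original chain of reductions, only the count that underlies the CRT remains.

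\paragraph{Monte Carlo tests.}
That count is classical \citep{dwass,barnard}, and we claim no novelty for it. Nor is it new to condition on a random object generated from the data. The table plays the part of the hub in the parallel method of \citet{besag}, of the conditioning event of \citet{basse} and \citet{zhang}, and of the order statistics in the conditional permutation test \citep{berrett}. Theorem~\ref{thm:main} is an instance of this principle, and we prove it from scratch. \citet{barber} give weaker guarantees for resampling schemes that are not jointly exchangeable.

\paragraph{Sampling from a set of candidates.}
Choosing among symmetrically generated candidates in proportion to their density is a known device in Markov chain Monte Carlo \citep{barker,tjelmeland}. \citet{harrison} obtains valid importance sampling $p$-values by giving the observation its own weight. We write the symmetry condition in the style of the mass transport principle \citep{aldous}.

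\paragraph{Calibration.}
Our converse derives a conditional distribution from information about ranks. In forecasting terms, it derives auto-calibration from probabilistic calibration. \citet{gneiting} prove such an implication for binary outcomes. Our argument uses all orderings of the feature values and the particular form of the HGT weights. Its inclusion--exclusion step is borrowed from the theory of random orderings \citep{block}. We have not found the converse, or the failure of fixed grids, in the literature.

\section{Validity of the holdout grid test}
\label{sec:main}

Let $\F$ consist of the training data, the fitted model, the test responses, and all test features other than feature $j$. Given $\F$, the functions $f_i$ and $\ell_i$ are fixed. Under $H_0$ the responses carry no further information about feature $j$, so given $\F$ the $x_i$ are independent with densities $f_i$. This is our only use of $H_0$.

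\subsection{Symmetric grids}
\label{sec:symmetric}

Consider one test sample and drop the index $i$. Points of density zero are never drawn, so we delete them from the table and restrict $\mu$ to $\{f>0\}$. Repeated values are listed once. For a table $A$, write
\[
f(A)=\sum_{a\in A}f(a),\qquad Q_A(a)=\frac{f(a)}{f(A)}\quad(a\in A),
\]
so that $Q_A$ is the distribution of a null draw.

A \emph{grid rule} is a probability kernel $\Gamma(x,dA)$ that takes the observed value $x$ and returns a set $A\ni x$ of at most $S+1$ points. The rules may differ between samples and may depend on $\F$. They are run independently for different samples. Call a rule \emph{symmetric} if there is a measure $\rho$ on tables such that
\begin{equation}
\label{eq:sym}
\int\mu(dx)\int\Gamma(x,dA)\,h(x,A)=\int\rho(dA)\sum_{a\in A}h(a,A)
\qquad\text{for all measurable }h\ge0.
\end{equation}
For counting measure, this says that a table is equally likely to be produced from each of its points. The condition involves neither the losses nor the values of $f$. For example, an equally spaced grid becomes symmetric once it is shifted to pass through $x$ (Section~\ref{sec:valid}).

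\subsection{The theorem and its proof}
\label{sec:proof}

\begin{theorem}
\label{thm:main}
Suppose $H_0$ holds and the grid rules are symmetric. Then for every model, loss, $n$, $S$ and $K$, Algorithm~\ref{alg:hgt} satisfies $\Prob(\hat p\le\alpha\mid\F)\le\alpha$ for all $\alpha\in[0,1]$. In particular, $\hat p$ is super-uniform.
\end{theorem}

\begin{proof}
Condition on $\F$. For one sample and any $\varphi\ge0$, substituting $h(x,A)=f(x)\varphi(x,A)$ in \eqref{eq:sym} gives
\[
\E\,\varphi(x,A)=\int f(A)\,\rho(dA)\sum_{a\in A}Q_A(a)\,\varphi(a,A).
\]
So given its table, the observed value has distribution $Q_A$, just as each null draw does. The samples are independent, so given all the tables, $t_0,t_1,\dots,t_K$ are i.i.d.

Let $R_k=\#\{l:t_l\le t_k\}$ and $m=\alpha(K+1)$. At most $m$ indices $k$ have $R_k\le m$, because the one among them with the largest $t_k$ counts them all. The $R_k$ are identically distributed and $\hat p=R_0/(K+1)$, so
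\[
\Prob(\hat p\le\alpha)=\Prob(R_0\le m)=\frac{\E\,\#\{k:R_k\le m\}}{K+1}\le\frac{m}{K+1}=\alpha.\qedhere
\]
\end{proof}

The second paragraph alone proves that the basic HRT is valid, since its statistics are i.i.d.\ given $\F$. The whole proof also applies to tables that keep repeated values, provided all sums over $A$ are taken with multiplicity.

\subsection{Symmetry is necessary}
\label{sec:sharp}

The hypothesis of Theorem~\ref{thm:main} costs no generality. A rule that builds its table from $f$ and $x$ alone, and gives a valid test whatever the model and the response, must be symmetric.

\begin{theorem}
\label{thm:converse}
Fix a density $f$ and a grid rule $\Gamma$, used for every test sample, and take the loss to be squared error. Suppose $\hat p$ is super-uniform for all $n$, $K$ and prediction functions whenever $X_j$ has density $f$ and is independent of $(X_{-j},Y)$. Then $\Gamma$ is symmetric.
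\end{theorem}

The proof is in Appendix~\ref{app:converse}. Nothing in the proof of Theorem~\ref{thm:main} depends on it.

\section{Case studies of grid rules}
\label{sec:cases}

\subsection{Grids that give a valid test}
\label{sec:valid}

If \eqref{eq:sym} holds on the whole line, it still holds after points of density zero are deleted. To see this, apply it to $\Ind\{f(x)>0\}\,h(x,A\cap\{f>0\})$. We may therefore ignore the support of $f$ in checking the examples.

\paragraph{Shifted grids.}
Let $\mu$ be Lebesgue measure and fix a spacing $\delta>0$. The sets
\[
A_{b,u}=\{\,b(S+1)\delta+u+s\delta: s=0,\dots,S\,\},\qquad b\in\mathbb{Z},\quad u\in[0,\delta),
\]
partition the line. Let the table be the set $A(x)$ that contains $x$. Splitting the line into intervals of length $\delta$ gives
\[
\int h(x,A(x))\,dx=\sum_{b\in\mathbb{Z}}\int_0^\delta\sum_{a\in A_{b,u}}h(a,A_{b,u})\,du,
\]
which is \eqref{eq:sym}. This rule works for every density, with the original weights and the original number of model evaluations. The origin is arbitrary. When $f$ is supported in a single block of length $(S+1)\delta$, the table is the usual equally spaced grid, shifted to pass through $x$.

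\paragraph{Random grids.}
Let $\mu$ be an atomless probability measure and draw the $S$ grid points independently from $\mu$. On the left of \eqref{eq:sym} the $S+1$ points of the table are then i.i.d., so the identity holds with $\rho$ equal to their distribution as a set, divided by $S+1$. This covers uniform draws on a bounded support, weighted by the Lebesgue density. It also covers draws from the conditional distribution itself, for which $f\equiv1$ and the weights are equal.

\paragraph{Discrete features.}
Let $\mu$ be counting measure and let the table be the whole of a finite support. Then \eqref{eq:sym} holds with $\rho$ a point mass.

\paragraph{Arbitrary grids, after rounding.}
Take any grid chosen from $\F$, and partition the line into cells, one around each grid point. Replace $x_i$ by the grid point of its cell, in $t_0$ as well as in the table, and weight each grid point by the conditional probability of its cell. Given $\F$, the rounded values are independent, and these weights are their mass functions. This is the discrete case, so the proof of Theorem~\ref{thm:main} applies unchanged. The rounded test is the one that the coarsening argument of \citet{tansey} appears to describe, and it is valid for \emph{every} grid.

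\subsection{Grids that do not}
\label{sec:invalid}

Let $X_j$ be uniform on $[0,1]$ and independent of the other features, and let $Y\equiv0$, so that $H_0$ holds. Use squared error and a fixed grid $Z\subset[0,1]$ of $S$ points, without rounding. Almost surely each table has $S+1$ points of equal weight.

\paragraph{Four test samples suffice.}
Suppose the model predicts $1-\operatorname{dist}(z,Z)$ when $X_j=z$. The loss equals $1$ on the grid and is smaller elsewhere. Hence $t_k\le t_0$ only if every sample redraws its observed value, which has probability $(S+1)^{-n}$. It follows that
\[
\Prob\Bigl(\hat p=\frac1{K+1}\Bigr)\ge1-\frac{K}{(S+1)^n}.
\]
With the values $S=50$ and $K=10^4$ used by \citet{tansey}, and with $n=4$, the test returns a $p$-value below $10^{-4}$ with probability above $0.998$.

\paragraph{A linear model suffices.}
Now let $S\ge2$ and $Z=\{0,\frac1{S-1},\dots,1\}$, and let the model predict $z$. The mean of $z^2$ over $Z$ is $\frac13+\frac1{6(S-1)}$, while $\E X_j^2=\frac13$. By the law of large numbers, each difference $t_k-t_0$ converges in probability to $S/\{6(S^2-1)\}>0$ as $n\to\infty$. For fixed $S$ and $K$, the probability that $\hat p=1/(K+1)$ therefore tends to one.

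\section{Discussion}
\label{sec:discussion}

The HGT is valid when the observed value, seen from its table, is just one more null draw. A fixed grid for a continuous feature breaks this, since the observed value is recognizable as the one point off the grid. Shifting the grid or rounding the observation restores it at no extra cost in model evaluations.

Our counterexamples concern the algorithm as printed, and we make no claim about the accompanying software or experiments. With a smooth loss and a fine grid the bias can be small, as the linear example shows, so it may be hard to detect in simulation. We have also assumed that the conditional distribution is known. The reweighting scheme that \citet{tansey} analyze in their appendix for estimated conditionals is a separate procedure and is not treated here.

\begin{thebibliography}{99}
\small

\bibitem[Aldous and Lyons(2007)]{aldous}
D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electronic Journal of Probability}, 12:1454--1508, 2007.

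\bibitem[Barber and Ramdas(2026)]{barber}
R.~F. Barber and A.~Ramdas. Monte Carlo testing: non-asymptotic guarantees without joint exchangeability. arXiv:2607.23010, 2026.

\bibitem[Barker(1965)]{barker}
A.~A. Barker. Monte Carlo calculations of the radial distribution functions for a proton-electron plasma. \emph{Australian Journal of Physics}, 18:119--133, 1965.

\bibitem[Barnard(1963)]{barnard}
G.~A. Barnard. Discussion of ``The spectral analysis of point processes'' by M.~S. Bartlett. \emph{Journal of the Royal Statistical Society B}, 25:294, 1963.

\bibitem[Basse et~al.(2019)]{basse}
G.~W. Basse, A.~Feller, and P.~Toulis. Randomization tests of causal effects under interference. \emph{Biometrika}, 106:487--494, 2019.

\bibitem[Berrett et~al.(2020)]{berrett}
T.~B. Berrett, Y.~Wang, R.~F. Barber, and R.~J. Samworth. The conditional permutation test for independence while controlling for confounders. \emph{Journal of the Royal Statistical Society B}, 82:175--197, 2020.

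\bibitem[Besag and Clifford(1989)]{besag}
J.~Besag and P.~Clifford. Generalized Monte Carlo significance tests. \emph{Biometrika}, 76:633--642, 1989.

\bibitem[Block and Marschak(1960)]{block}
H.~D. Block and J.~Marschak. Random orderings and stochastic theories of responses. In \emph{Contributions to Probability and Statistics}. Stanford University Press, 1960.

\bibitem[Cand\`es et~al.(2018)]{candes}
E.~Cand\`es, Y.~Fan, L.~Janson, and J.~Lv. Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{Journal of the Royal Statistical Society B}, 80:551--577, 2018.

\bibitem[Dwass(1957)]{dwass}
M.~Dwass. Modified randomization tests for nonparametric hypotheses. \emph{Annals of Mathematical Statistics}, 28:181--187, 1957.

\bibitem[Gneiting and Ranjan(2013)]{gneiting}
T.~Gneiting and R.~Ranjan. Combining predictive distributions. \emph{Electronic Journal of Statistics}, 7:1747--1782, 2013.

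\bibitem[Harrison(2012)]{harrison}
M.~T. Harrison. Conservative hypothesis tests and confidence intervals using importance sampling. \emph{Biometrika}, 99:57--69, 2012.

\bibitem[Tansey et~al.(2022)]{tansey}
W.~Tansey, V.~Veitch, H.~Zhang, R.~Rabadan, and D.~M. Blei. The holdout randomization test for feature selection in black box models. \emph{Journal of Computational and Graphical Statistics}, 31:151--162, 2022. We refer to the arXiv version, arXiv:1811.00645, first posted in 2018.

\bibitem[Tjelmeland(2004)]{tjelmeland}
H.~Tjelmeland. Using all Metropolis--Hastings proposals to estimate mean values. Technical report, Norwegian University of Science and Technology, 2004.

\bibitem[Zhang and Zhao(2023)]{zhang}
Y.~Zhang and Q.~Zhao. What is a randomization test? \emph{Journal of the American Statistical Association}, 118:2928--2942, 2023.

\end{thebibliography}

\appendix

\section{Necessity of symmetry}
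\label{app:converse}

We prove Theorem~\ref{thm:converse}. Let $x$ have density $f$ and let $A\sim\Gamma(x,\cdot)$. Put $v_0=x$, and let $v_1,v_2,\dots$ be independent draws from $Q_A$ given $(x,A)$. The plan is to show that $v_0$ cannot be distinguished from the other draws by any ordering, and to deduce that $x$ has distribution $Q_A$ given $A$.

\paragraph{Step 1: the observed value comes first with the right probability.}
Let $c$ be a measurable real function with finite range and let $k\ge1$. Let $N$ be the number of indices $l\in\{0,\dots,k\}$ that minimize $c(v_l)$, and let $D$ be the event that $0$ is one of them. We claim that
\begin{equation}
\label{eq:first}
\E\bigl[\Ind_D/N\bigr]=\frac1{k+1}.
\end{equation}
Put $\theta=\Prob(c(v_0)=c(v_1))$. If $\theta=1$, then almost surely $D$ holds and $N=k+1$. So assume $\theta<1$.

Run the HGT with $n$ samples, $K=k$ and prediction $c(X_j)$. Take the responses to be $Y_i=-M^{U_i}$, where $M>1$ and the $U_i$ are uniform on $[1,2]$, independent of each other and of the features. Relabel the samples so that $U_1>\dots>U_n$; this does not change the joint distribution of the features, tables and draws. Let $w_0=(c(x_i))_{i\le n}$ and $w_l=(c(x_i^{(l)}))_{i\le n}$ be the vectors of predictions. The total losses of two such vectors $w,w'$ differ by
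\[
2\sum_i M^{U_i}\bigl(w(i)-w'(i)\bigr)+O(1)\qquad(M\to\infty).
\]
There are finitely many possible vectors. So with probability tending to one as $M\to\infty$, the risks order them lexicographically, with ties only between equal vectors. Writing $\preceq$ for the lexicographic order, we conclude that
\[
p_c=\frac{\#\{0\le l\le k: w_l\preceq w_0\}}{k+1}
\]
is super-uniform. The same holds with $-c$ in place of $c$.

Let $s_n(k)$ be the probability that $w_0$ strictly precedes all of $w_1,\dots,w_k$, and set $s_n(0)=1$. Super-uniformity of $p_c$ at level $1/(k+1)$ gives $s_n(k)\le1/(k+1)$. Super-uniformity of $p_{-c}$ at level $k/(k+1)$ gives
\[
\frac1{k+1}\le\Prob(p_{-c}=1)=\Prob(w_0\preceq w_l\text{ for all }l)\le s_n(k)+k\theta^n.
\]
Hence $s_n(k)\to1/(k+1)$ as $n\to\infty$, for every $k\ge0$.

Now condition on the first coordinates of $w_0,\dots,w_k$. For $w_0$ to come strictly first, its first coordinate must be minimal, and it must beat the $N-1$ tied vectors on the remaining coordinates. The samples are independent and the null draws are exchangeable among themselves, so
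\[
s_{n+1}(k)=\E\bigl[\Ind_D\,s_n(N-1)\bigr].
\]
Letting $n\to\infty$ proves \eqref{eq:first}.

\paragraph{Step 2: exchanging two levels of the ordering.}
Let $B_0,\dots,B_k$ be disjoint Borel sets, and let $N_s$ count the points among $v_0,\dots,v_k$ that lie in $B_s$. For $J\subseteq\{2,\dots,k\}$ put $B_J=\bigcup_{s\in J}B_s$. Let $c$ equal $1$ on $B_0$, $2$ on $B_1$, $3$ on $B_J$, and $0$ elsewhere. Let $c'$ be the same function with the values $1$ and $2$ exchanged.

Let $E_J$ be the event that all $k+1$ points lie in $B_0\cup B_1\cup B_J$ and that $N_0,N_1\ge1$. Outside $E_J$, the functions $c$ and $c'$ have the same minimizing indices. Subtracting the two instances of \eqref{eq:first} therefore gives
\[
\E\Bigl[\frac{\Ind\{v_0\in B_0\}}{N_0}-\frac{\Ind\{v_0\in B_1\}}{N_1}\,;\,E_J\Bigr]=0.
\]
By inclusion--exclusion, $\sum_J(-1)^{k-1-|J|}\Ind_{E_J}$ is the indicator that all the points lie in $\bigcup_sB_s$ and every $B_s$ is hit. As there are $k+1$ points, this is the event that $N_0=\dots=N_k=1$. On that event, then, $v_0\in B_0$ and $v_0\in B_1$ are equally likely. Dividing both probabilities by $k!$, the number of ways to assign $v_1,\dots,v_k$ to the other sets, we obtain
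\begin{equation}
\label{eq:swap}
\E\Bigl[\Ind\{x\in B_0\}\prod_{s\ne0}Q_A(B_s)\Bigr]=\E\Bigl[\Ind\{x\in B_1\}\prod_{s\ne1}Q_A(B_s)\Bigr].
\end{equation}

\paragraph{Step 3: identifying the conditional distribution.}
For $a\in A$ let $r(A,a)=\Prob(x=a\mid A)/Q_A(a)$. For $e\in\{0,1\}$ define a measure $\lambda_e$ on $(k+1)$-tuples of distinct points by
\[
\lambda_e(g)=\E\sum_{\substack{a_0,\dots,a_k\in A\\ \text{distinct}}}g(a_0,\dots,a_k)\,r(A,a_e)\prod_{s=0}^kQ_A(a_s).
\]
Both measures have mass at most one. By \eqref{eq:swap} they agree on products of pairwise disjoint Borel sets. These products are closed under intersection, they generate the Borel sets of distinct tuples, and countably many of them cover all such tuples. Hence $\lambda_0=\lambda_1$.

We show by downward induction on $k=S,\dots,1$ that $r(A,\cdot)\equiv1$ almost surely on $\{|A|=k+1\}$. Smaller tables contribute nothing to $\lambda_0$ or $\lambda_1$. Larger tables contribute equally to both, by the induction hypothesis. When $|A|=k+1$, the tuple determines $A=\{a_0,\dots,a_k\}$, so we may take $g$ to be the sign of $r(A,a_0)-r(A,a_1)$. This gives
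\[
\E\Bigl[\sum_{\substack{a_0,\dots,a_k\in A\\ \text{distinct}}}\bigl|r(A,a_0)-r(A,a_1)\bigr|\prod_{s=0}^kQ_A(a_s)\,;\,|A|=k+1\Bigr]=0.
\]
All the weights are positive, so $r(A,\cdot)$ is almost surely constant on such a table. The constant is $1$ because $\sum_{a\in A}Q_A(a)\,r(A,a)=1$. When $|A|=1$, $r=1$ trivially.

Thus $x$ has distribution $Q_A$ given $A$. If $\nu$ is the distribution of $A$, then for every measurable $h\ge0$,
\[
\int\mu(dx)\int\Gamma(x,dA)\,h(x,A)=\E\,\frac{h(x,A)}{f(x)}=\int\frac{\nu(dA)}{f(A)}\sum_{a\in A}h(a,A).
\]
This is \eqref{eq:sym} with $\rho(dA)=\nu(dA)/f(A)$. \hfill$\square$

\end{document}
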